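# Quantum hyperbolic invariants and quantum Teichmüller traces are 1-loop invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a triangulated cusped 3-manifold $M$ with quantum shapes, and a Lagrangian $L\subset H_1(\partial M;\mathbb Z/N)$, we attach a number extending the 1-loop invariant of Dimofte and Garoufalidis. One choice of $L$ gives the Baseilhac–Benedetti invariant, whether or not $M$ fibres. If $M$ fibres, another choice gives the trace of the Bonahon–Liu intertwiner of the monodromy. This proves, for all punctured surfaces, a conjecture of Garoufalidis and Yu that was known for the once-punctured torus. It also determines how these traces depend on the fibration.

## 1. Introduction

Throughout, $N\ge3$ is odd, $N'=(N-1)/2$, $R=\mathbb Z/N$, $q$ is a primitive $N$-th root of unity, and $\zeta=q^2$. We write $\mathbb U_n$ for the group of $n$-th roots of unity, and $a\doteq b$ if $a\in\mathbb U_{12N}\,b$. The manifold $M$ is compact, connected and oriented, and its boundary consists of $r\geq1$ tori.

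### Previous results

Three families of invariants are attached to $M$ and a solution of Thurston's gluing equations:

- the reduced quantum hyperbolic invariants $\mathcal H_N^{red}$ [BB15, BB17];
- when $M$ is the mapping torus of a pseudo-Anosov map $\phi$, the traces of the intertwiners of $\phi$ on irreducible representations of the quantum Teichmüller space [BL], which agree with the Bonahon–Wong–Yang invariants [BWY, Theorem 16];
- the 1-loop invariants at roots of unity [DG].

The best comparisons known to me are the following. All concern fibred manifolds.

1. Baseilhac and Benedetti [BB18, Theorem 1.1] proved that $\mathcal H_N^{red}$ of a layered triangulation is the trace of an intertwiner of *local* representations. Ishibashi [Is] gave another construction of this intertwiner.
2. For boundary-parabolic characters with an invariant decoration, Garoufalidis and Yu [GY2] wrote this trace as a sum of irreducible traces times abelian invariants. The terms carry undetermined roots of unity.
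3. Garoufalidis and Yu [GY1, Conjecture 1.1] conjectured that, at the hyperbolic holonomy, the irreducible traces equal the normalized 1-loop invariants up to $\mathbb U_{12N}$. They proved this for the once-punctured torus.

They also conjectured a Fourier relation between the 1-loop invariants of a longitude and a meridian [GY1, Conjecture 1.3].

### New results

Let $T$ be an ideal triangulation of $M$ with quantum shapes $u$. These are compatible $N$-th roots of shape parameters, and they have a *weight* $\kappa_u:H_1(\partial M;\mathbb Z)\to\mathbb C^*$. A submodule $L\subset H_1(\partial M;R)$ is *Lagrangian* if $L=L^\perp$.

In §4 we define a number $\tau(T,u;L)$ for every Lagrangian $L$. When $L$ is spanned by one slope on each torus, it is the Dimofte–Garoufalidis sum without its flattening monomial (Proposition 4.3).

**Theorem 1.** *Let $K=\ker(H_1(\partial M;R)\to H_1(M;R))$. For every ideal triangulation $T$ of $M$, every positive weak branching $\tilde b$, and all quantum shapes $u$,*
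$$\mathcal H_N^{red}(T,\tilde b,u)\doteq\Big(\frac{|H^1(M;R)|}{N}\Big)^{1/2}\tau(T,u;K).$$

No fibration is assumed. For a knot complement in $S^3$, the constant is $1$ and $K$ is spanned by the longitude.

Now let $M$ be the mapping torus of a pseudo-Anosov map $\phi$ of a punctured surface $S$. The map may permute the punctures. Let $\gamma_p\subset\partial M$ be the curve around the puncture $p$, and let $L_\phi$ be the Lagrangian spanned by these curves.

**Theorem 2.** *Let $T$ be a layered triangulation of $M$. Let $\rho$ be any irreducible representation of the Chekhov–Fock algebra that is $\phi$-invariant along the flips of $T$ (see §6). There are quantum shapes $u$ over the shapes of $\rho$ such that the $\kappa_u(\gamma_p)$ are the puncture weights of $\rho$. For every such $u$, some intertwiner $\Lambda$ of determinant one satisfies*
$$\operatorname{tr}\Lambda\doteq\tau(T,u;L_\phi).$$

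The next result extends the decomposition in [GY2] to all solutions of the gluing equations and all weights, and removes the undetermined relative phases.

**Corollary 3.** *Let $\widehat M$ be the closed mapping torus obtained by filling the punctures. For all quantum shapes $u$ on a layered triangulation,*
$$\mathcal H_N^{red}(T,\tilde b,u)\doteq\Big(\frac{|H^1(\widehat M;R)|}{N}\Big)^{1/2}\sum_{x\in K/(K\cap L_\phi)}\operatorname{tr}\Lambda_x,$$
*where the $\Lambda_x$ are the explicit determinant-one irreducible intertwiners (6.4).*

At the complete hyperbolic structure, $\tau$ gives a topological invariant $\tau_M(\kappa;L)$ for each $\kappa:H_1(\partial M;R)\to\mathbb U_N$. It is defined up to $\mathbb U_{12N}$ and depends on $\kappa$ only through $\kappa|_L$ (Proposition 7.1). Let $\Lambda_{\phi,\kappa}$ be the intertwiner of Theorem 2 for the hyperbolic holonomy and the puncture weights $\kappa(\gamma_p)$.

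**Theorem 4.** *Let $M$ be hyperbolic.*

*(a) For every fibration, $\operatorname{tr}\Lambda_{\phi,\kappa}\doteq\tau_M(\kappa;L_\phi)$. In particular, Conjecture 1.1 of [GY1] holds for all punctured surfaces.*

*(b) If two monodromies satisfy $L_\phi=L_{\phi'}$, then $\operatorname{tr}\Lambda_{\phi,\kappa}\doteq\operatorname{tr}\Lambda_{\phi',\kappa}$. If $M$ has one cusp, this applies to any two fibrations and every $N$.*

*(c) There is one vector in a Hilbert space of dimension $N^r$ such that, for every fibration, the $N^r$ traces are, up to $\mathbb U_{12N}$, its coordinates in an orthonormal basis determined by $L_\phi$. Hence the sum of their squared moduli is independent of the fibration.*

*(d) Let $M$ have one cusp, with longitude $\mathsf l$ and any suitably oriented meridian $\mathsf m$. Put $\tau^{\mathsf l}_j=\tau_M(\kappa;R\mathsf l)$ for $\kappa(\mathsf l)=\zeta^{-2j}$, and $\tau^{\mathsf m}_k=\tau_M(\kappa;R\mathsf m)$ for $\kappa(\mathsf m)=\zeta^{-k}$. With the representatives (7.2),*
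$$N^{-1/2}\sum_{j\in R}\zeta^{jk}\,\tau_j^{\mathsf l}\doteq\tau_k^{\mathsf m}\qquad\text{for all }k.$$

Part (d) is the identity of [GY1, Conjecture 1.3]. Its terms are defined only up to roots of unity, so it requires a choice of representatives, and we prove it for the choice (7.2).

### Method

Both $\mathcal H^{red}_N$ and $\operatorname{tr}\Lambda$ are multilinear in one cyclic quantum dilogarithm per tetrahedron. We replace the dilogarithms by arbitrary functions. The resulting functional is fixed by a Lagrangian of the Neumann–Zagier module, so it is determined by that Lagrangian and a scalar. We compute both topologically.

Gluing tetrahedra by symplectic reduction is an idea of Dimofte [Di]. We use the conventions of [BB18]; as noted there, some authors' $q$ is our $q^{-1}$.

## 2. Finite Weyl operators

Let $W=R^3/R(1,1,1)$, with generators $a_0,a_1,a_2$ and the alternating form $\langle a_i,a_{i+1}\rangle=1$. Let $H=\mathbb C^N$, with orthonormal basis $(e_k)_{k\in R}$ and Hermitian product $(\cdot|\cdot)$ linear in the second variable. Put
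$$A_0e_k=\zeta^ke_k,\qquad A_1e_k=e_{k+1},\qquad A_2e_k=q^{1-2k}e_{k-1}.$$
Set $[\alpha a_0+\beta a_1]=q^{-\alpha\beta}A_0^\alpha A_1^\beta$, so that $[a_i]=A_i$.

Tensor products give unitary operators $[x]$ on $H^{\otimes n}$ for $x\in V=W^n$. They form a basis of the endomorphism algebra, are traceless for $x\ne0$, and satisfy
$$[x][y]=q^{\langle x,y\rangle}[x+y].$$

We regard $f\in H$ as the function $\zeta^k\mapsto f_k$ on $\mathbb U_N$, so that $f([v])$ is defined. Put $P(f)=\prod_kf_k$. If $\langle x,v\rangle$ is a unit for some $x$, we call $v$ *unimodular*. In that case all $N$-th roots of unity occur with equal multiplicity as eigenvalues of $[v]$, so
$$\det f([v])=P(f)^{N^{n-1}}.\tag{2.1}$$
For all $x,v\in V$ and $\alpha\in R$, with $\beta=\langle x,v\rangle$, we have
$$[x-\alpha v]^{-1}f([v])\,[x]=\big([\alpha a_0+\beta a_1]f\big)([v]).\tag{2.2}$$
Indeed, both sides equal $q^{-\alpha\beta}[v]^\alpha f(\zeta^{-\beta}[v])$.

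### Gaussian tensors

Call a tensor with indices $k$ *Gaussian* if its entries are
$$C\sum_{y\in R^l}q^{G(k,y)},$$
where $G$ is a homogeneous quadratic polynomial over $R$ and $C\in\mathbb U_4\mathbb R_{>0}$. This class contains the Kronecker delta and the tensor $(x,k,k')\mapsto[x]_{kk'}$. It is closed under tensor products, linear substitutions, contractions and complex conjugation.

A Gaussian scalar lies in $\mathbb U_4\mathbb R_{>0}$. To see this, reduce to odd prime powers, diagonalize $G$, and use Gauss's evaluation of the one-variable sums. Comparing entries at $k=0$, it follows that two proportional Gaussian tensors have ratio in $\mathbb U_4\mathbb R_{>0}$.

Let $L\subset V$ be Lagrangian, so $|L|=N^n$. Then $\Pi=|L|^{-1}\sum_{x\in L}[x]$ is an orthogonal projector of trace one. It is Gaussian, so $\Pi e_0\neq0$, where $e_0$ denotes the basis vector with all indices zero. Put
$$\delta_L=\Pi e_0/\|\Pi e_0\|.$$
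Every Gaussian unit vector fixed by $L$ lies in $\mathbb U_4\delta_L$.

**Lemma 2.1.** *For Lagrangians $L,L'$ there is $\varepsilon\in\mathbb U_4$ such that, for all $\Psi$,*
$$(\delta_L|\Psi)=\varepsilon\,|L/(L\cap L')|^{-1/2}\sum_{x\in L/(L\cap L')}(\delta_{L'}|[x]\Psi).$$

*Proof.* The vector $[x]\delta_{L'}$ depends only on the coset of $x\in L$. Different cosets give different characters of $L'$, hence orthogonal unit vectors. Their sum is Gaussian and fixed by $L$. ∎

**Lemma 2.2.** *For $s\in\mathrm{Sp}(V)$ there is a Gaussian unitary $U$ with $U[x]U^{-1}=[sx]$ and $\det U\in\mathbb U_3$. If $n\ge2$, one can take $\det U=1$.*

*Proof.* Reduction $\mathrm{Sp}_{2n}(\mathbb Z)\to\mathrm{Sp}(V)$ is onto. Hence $\mathrm{Sp}(V)$ is generated by the transvections $x\mapsto x-\langle x,v\rangle v$ with $v$ unimodular.

The vector $f_k=q^{k^2}$ is fixed by $A_2$. By (2.2) with $\alpha=\beta$, the Gaussian unitary $f([v])$ implements this transvection. Finally $P(f)\in\mathbb U_3$, and $P(f)=1$ unless $3\mid N$. Apply (2.1). ∎

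### The trace lemma

Given $v_1,\dots,v_t\in V$, define a linear map on $H^{\otimes t}$ by
$$\theta(f_1\otimes\dots\otimes f_t)=f_t([v_t])\cdots f_1([v_1]).$$
A *path* consists of $x_0,\dots,x_t\in V$ and $\alpha_i\in R$ with $x_i=x_{i-1}-\alpha_iv_i$. Its *symbol* is
$$\chi=\sum_i\big(\alpha_ia_0^i+\langle x_{i-1},v_i\rangle a_1^i\big)\in W^t,$$
where the superscript names the summand. By (2.2),
$$\theta([\chi]f)=[x_t]^{-1}\theta(f)[x_0].\tag{2.3}$$

**Lemma 2.3.** *Let $U$ be a Gaussian unitary implementing $s$, and put $\Phi(f)=\operatorname{tr}(U\theta(f))$. Suppose that the symbols of the paths with $sx_t=x_0$ include a Lagrangian $L\subset W^t$. Then*
$$\Phi=\varepsilon\,|\mathrm{Fix}|^{1/2}\,(\delta_L|\,\cdot\,)$$
*for some $\varepsilon\in\mathbb U_4$, where*
$$\mathrm{Fix}=\{x\in V:\ sx=x,\ \langle x,v_i\rangle=0\text{ for all }i\}.$$

*Proof.* By (2.3) and cyclicity of the trace, $\Phi$ is $L$-invariant. It is Gaussian, because $e_k([v])=N^{-1}\sum_j\zeta^{-jk}[jv]$. It remains to compute its norm.

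For unitary $B$, the number $|\operatorname{tr}B|^2$ is the trace of conjugation by $B$. In the basis $[x]$ this gives the classical formula (compare [Ho])
$$|\operatorname{tr}(U[v])|^2=\sum_{sx=x}\zeta^{\langle v,x\rangle}.$$
The monomial functions $N^{-t/2}X_1^{k_1}\cdots X_t^{k_t}$ form an orthonormal basis of $H^{\otimes t}$. Therefore
$$\|\Phi\|^2=N^{-t}\sum_{k\in R^t}\ \sum_{sx=x}\zeta^{\sum_i k_i\langle v_i,x\rangle}=|\mathrm{Fix}|.\qquad∎$$

## 3. The vector of a tetrahedron

Let $u=(u_0,u_1,u_2)$ satisfy $u_0u_1u_2=-q$. Assume that the numbers $z_i=u_i^N$ satisfy $z_{i+1}=1/(1-z_i)$.

Put $Z_i=u_iA_i$. Then $Z_{i+1}Z_i=-Z_{i+2}^{-1}$, so
$$-Z_{i+1}(Z_i+Z_{i+1}^{-1}-1)=Z_{i+1}+Z_{i+2}^{-1}-1.$$
The three operators $Z_i+Z_{i+1}^{-1}-1$ therefore have the same kernel. It is the line defined by $f_{k+1}=u_1(1-\zeta^ku_0)f_k$, a recursion that is periodic because $z_1(1-z_0)=1$. Explicitly,
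$$\frac{f_{-k}}{f_0}=\frac{u_1^{-k}}{\prod_{j=1}^k(1-\zeta^{-j}u_0)}=\frac{q^{k^2}u_2^k}{(\zeta/u_0;\zeta)_k},\tag{3.1}$$
where $(x;\zeta)_k=\prod_{j=0}^{k-1}(1-\zeta^jx)$.

Let $\psi_u$ be a vector of this line with $P(\psi_u)=1$. It is unique up to $\mathbb U_N$, and is the cyclic quantum dilogarithm of [FK]. Since $N$ is odd, Weyl operators preserve $P$. Conjugating the defining operators gives
$$[x]\psi_u\in\mathbb U_N\,\psi_{u'},\qquad u'_i=\zeta^{\langle x,a_i\rangle}u_i.\tag{3.2}$$
Every triple $u'$ over the same $z$ arises in this way.

The Gaussian unitary $Qe_k=N^{-1/2}\sum_jq^{2kj+j^2}e_j$ satisfies $QA_iQ^{-1}=A_{i-1}$. The next lemma is a form of a known summation identity; see [KMS].

**Lemma 3.1.** $Q\psi_u\doteq u_2^{-N'}\psi_{(u_1,u_2,u_0)}$.

*Proof.* Conjugating $Z_1+Z_2^{-1}-1$ by $Q$ shows that the two sides are proportional. Let $f$ be the solution of (3.1) with $f_0=1$. We must show that
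$$F=z_2^{N'}P(Qf)/P(f)$$
lies in $\mathbb U_{12}$. By (3.2), $F$ depends only on $z_0$. It is a rational function with no zero or pole outside $\{0,1,\infty\}$.

Let $z_0\to0$ with $u_1\to1$. Then $f_k\to1$ and $(Qf)_0\to\sqrt N$. Formula (3.1) for the rotated triple shows that $u_2^k(Qf)_{-k}$ has a finite nonzero limit for $0\le k<N$. Hence so does $F$.

Let $z_0\to\infty$ with $u_2\to1$. Then $f_k\to q^{k^2}$, and each $(Qf)_j$ tends to $N^{-1/2}\sum_kq^{k^2}\in\mathbb U_4$. So $F$ tends to an element of $\mathbb U_{12}$.

A rational function whose divisor is supported at one point is constant. ∎

## 4. The invariant of a Lagrangian

### Angle assignments

Let $T$ have $t$ tetrahedra, and hence $t$ edges. The three pairs of opposite edges of a tetrahedron are its *types*. The orientation orders them cyclically: in a positive tetrahedron $0123$ the order is
$$\{02,13\},\quad\{01,23\},\quad\{03,12\}.$$
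A *labelling* numbers the types of each tetrahedron $0,1,2$ in cyclic order. We orient $\partial M$ so that the corners of each cusp triangle occur counterclockwise in this order.

An *angle assignment* with half-turn $\omega$, in an abelian group, gives an element to each type of each tetrahedron. The sum must be $\omega$ in each tetrahedron and $2\omega$ around each edge.

Such an assignment has a *holonomy* homomorphism on $H_1(\partial M;\mathbb Z)$ [NZ, Ne, BB15]. It is computed on any representative whose lifts to the universal cover of the torus are embedded lines, by either rule:

- **(H1)** For a normal curve, add the corners it cuts off, with sign $+$ when it turns counterclockwise about the vertex and $-$ otherwise.
- **(H2)** For an edge path of length $\ell$, add the corners on its right and subtract $\ell\omega$.

The rules agree because both evaluate the same class on the unit tangent bundle of $\partial M$, the total turning angle, on the tangent lift of the curve.

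We use four kinds of assignment.

- *Shapes* $z$ take values in $\mathbb C^*$, have $\omega=-1$, and satisfy $z_{i+1}=1/(1-z_i)$.
- *Quantum shapes* $u$ take values in $\mathbb C^*$, have $\omega=-q$, and their $N$-th powers are shapes. Their holonomy is $\kappa_u$. These are the quantum shape parameters and weights of [BB18, §3.2].
- *Flattenings* $c$ take values in $\mathbb Z$ and have $\omega=1$. They always exist [Ne, §6].
- Let $J=W^t$, let $C_e\in J$ be the sum of the types around the edge $e$, and let $E$ be the span of the $C_e$. The tautological assignment in $J/E$ has $\omega=0$. Its holonomy is written $\gamma\mapsto C_\gamma$.

We need the following theorem of Neumann [Ne, Theorems 4.1 and 4.2], which refines [NZ]. His chain complex has free homology after inverting $2$, so the statements hold over $R$.

- **(N1)** The relations among the $C_e$ are generated by one relation for each boundary torus: the sum of the $C_e$ over its vertices is zero.
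- **(N2)** We have $E\subset E^\perp$. The map $\gamma\mapsto C_\gamma$ is an isomorphism $H_1(\partial M;R)\to E^\perp/E$, and $\langle C_\gamma,C_{\gamma'}\rangle=\pm2\,\gamma\cdot\gamma'$ with a universal sign.

### Definition

By (N2), a Lagrangian $L\subset H_1(\partial M;R)$ has a Lagrangian preimage $\widetilde L\subset E^\perp\subset J$. Put $\Psi_u=\bigotimes_\Delta\psi_{u^\Delta}$ and define
$$\tau(T,u;L)=(\delta_{\widetilde L}\,|\,\Psi_u).$$
For a flattening $c$, define
$$\tau(T,u,c;L)=\prod_\Delta\big(u_2^{c_1}u_1^{-c_2}\big)^{N'}\cdot\tau(T,u;L).$$
In Theorems 1 and 2, type $0$ is the pair of *diagonal* edges: those whose two adjacent faces are co-oriented both inward or both outward.

**Lemma 4.1.** *Fix shapes $z$.*

*(a) Every homomorphism $\kappa$ whose $N$-th power is the holonomy of $z$ equals $\kappa_u$ for some quantum shapes $u$ over $z$.*

*(b) Up to $\mathbb U_N$, the vectors $\Psi_{u'}$ over $z$ are the vectors $[x]\Psi_u$ with $x\in E^\perp$, and then $\kappa_{u'}(\gamma)=\kappa_u(\gamma)\zeta^{\langle x,C_\gamma\rangle}$.*

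*(c) If $\kappa_{u'}/\kappa_u$ is trivial on $L$, then $\tau(T,u';L)\doteq\tau(T,u;L)$.*

*Proof.* Choose roots with $u_0u_1u_2=-q$ in each tetrahedron. The product around an edge $e$ is then $q^2\epsilon_e$ with $\epsilon_e\in\mathbb U_N$. A boundary torus with $k$ vertices has $2k$ triangles. So the product of the $\epsilon_e$ over its vertices is $q^{-2k}(-q)^{2k}=1$.

By (N1), $C_e\mapsto\epsilon_e^{-1}$ is a character of $E$. Extend it to $J$ and multiply $u$ by it. This gives quantum shapes. By (N2), a further character of $J/E$ adjusts the weight to $\kappa$, proving (a).

Any two choices differ by a character of $J/E$, that is, by $\zeta^{\langle x,\cdot\rangle}$ with $x\in E^\perp$. So (b) follows from (3.2). In (c), $x$ lies in $\widetilde L^\perp=\widetilde L$, which fixes $\delta_{\widetilde L}$. ∎

**Lemma 4.2.** *Up to $\mathbb U_{12N}$, the number $\tau(T,u,c;L)$ is independent of the labelling.*

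*Proof.* Rotate the labels of one tetrahedron so that type $1$ becomes type $0$. This applies $Q$ to that factor of $\delta_{\widetilde L}$, up to $\mathbb U_4$. By Lemma 3.1, it multiplies $\tau(T,u;L)$ by $u_2^{N'}$, up to $\mathbb U_{12N}$. The new flattening monomial compensates, since
$$u_0^{c_2}u_2^{-c_0}\doteq u_2^{-1}\cdot u_2^{c_1}u_1^{-c_2}.\qquad∎$$

### Identification with the 1-loop invariant

**Proposition 4.3.** *Suppose that the $t$ vectors $\sum_i(A_{ji}a_0^i+B_{ji}a_2^i)$ lie in $\widetilde L$, and that $B$ is invertible over $R$. Put $D(x)=\prod_{j=1}^{N-1}(1-\zeta^{-j}x)^j$. Then*
$$\tau(T,u,c;L)\doteq N^{-t/2}\prod_\Delta\Big(\big(u_0^{c_2}u_2^{-c_0}\big)^{N'}D(u_0^{-1})^{1/N}\Big)\sum_{k\in R^t}q^{k^{\mathsf T}B^{-1}Ak}\prod_\Delta\frac{u_2^{k_\Delta}}{(\zeta/u_0;\zeta)_{k_\Delta}}.\tag{4.1}$$

*Proof.* The given vectors span $N^t$ elements, hence all of $\widetilde L$. So $\Sigma=B^{-1}A$ is symmetric, and $\widetilde L$ consists of the vectors $(\Sigma k)\cdot a_0+k\cdot a_2$. Summing their Weyl operators on $e_0$ gives
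$$\delta_{\widetilde L}=N^{-t/2}\sum_kq^{k^{\mathsf T}k-k^{\mathsf T}\Sigma k}e_{-k}.$$
Now insert the second expression in (3.1). That expression and $P(\psi_u)=1$ also give $(\psi_u)_0\doteq u_2^{-N'}D(u_0^{-1})^{1/N}$. Finally, $u_2^{c_1-1}u_1^{-c_2}\doteq u_0^{c_2}u_2^{-c_0}$. ∎

We compare (4.1) with [GY1, Definition 2.1], which extends [DG] and is stated for one cusp. Their $z',z,f',f,\theta$ are our $z_0,z_2,c_0,c_2,u_0$. Their datum $\Gamma$ has equations $z_0^Az_2^B=(-1)^\nu$, with $B/d$ unimodular for $d=1$ or $2$. The last row is the equation of a slope $\gamma$, halved when $\gamma$ is the longitude.

Given $u_0$ and a descendant index $j$, there is a unique choice of $N$-th roots $u_2$ with
$$u_0^Au_2^B=(-q)^\nu\zeta^{-j\mathbf e},\qquad \mathbf e=(0,\dots,0,1).$$
The omitted edge relation follows from the product identity for the $\epsilon_e$ above. So we obtain quantum shapes with $\kappa_u(\gamma)=\zeta^{-j}$, or $\zeta^{-2j}$ if the row was halved.

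In (4.1), replace $k$ by $dk$ and substitute
$$u_2^{dk}=(-q)^{dk^{\mathsf T}B^{-1}\nu}\,\zeta^{-jdk^{\mathsf T}B^{-1}\mathbf e}\,u_0^{-dB^{-1}Ak}.$$
The result is their formula term by term, apart from a Dedekind-sum factor in $\mathbb U_{12N}$. Thus, in their notation,
$$\tau_{\Gamma,j}(\zeta)/\tau_\Gamma(1)\doteq\tau(T,u,c;R\gamma).\tag{4.2}$$
Our definition needs no condition on $B$ or on the number of cusps.

## 5. Proof of Theorem 1

### The state sum

We use the formulas of [BB18, §3.2], which apply to any weakly branched triangulation [BB15, BB17].

A positive weak branching orders the vertices of each tetrahedron as $0123$, compatibly with the orientation. The faces $012,023$ are *incoming*, and $013,123$ are *outgoing*. Each outgoing face is glued to an incoming face by an even permutation. As in [BB18], positivity loses no generality, since every pre-branching is induced by a positive weak branching.

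Each face $ijk$ carries a copy of $H$. Its sides $ij,ik,jk$ correspond to $a_0,a_1,a_2$. A gluing carries the power of $Q$ that conjugates the operator of each side to the operator of the side it is glued to [BB18, Lemma 4.3].

Our $(u_0,u_1,u_2)$ is their $(\mathbf w_2,\mathbf w_0,\mathbf w_1)$. A tetrahedron carries the operator $\Psi_{\mathbf w}(-A_0A_1\otimes A_1^{-1})\,\Upsilon$ from its incoming to its outgoing faces, where
$$\Upsilon(e_k\otimes f)=e_k\otimes A_2^kf,\qquad \Psi_{\mathbf w}(Y)=h\sum_{k=0}^{N-1}Y^k\prod_{j=1}^k\frac{-q^{-1}u_0}{1-\zeta^j/u_1},$$
and
$$h^N=\prod_{j=1}^{N-1}\Big(\frac{1-\zeta^ju_1}{1-\zeta^j}\Big)^j.$$
The number $\mathcal H_N^{red}$ is the total contraction of these tensors.

The Gaussian unitary $\Upsilon$ implements the symplectic map $\upsilon$ of $W^2$ that fixes $(a_0,0)$ and $(0,a_2)$ and sends
$$(a_1,0)\mapsto(a_1,a_2),\qquad(0,a_0)\mapsto(a_0,a_0).$$
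Put $v=(a_1,a_0)$. Then $[\upsilon v]=q^{-1}A_0A_1\otimes A_1^{-1}$. The tetrahedron operator is therefore $\Upsilon f([v])$, where $f(X)=\Psi_{\mathbf w}(-qX)$.

### Step 1: $f\doteq\psi_u$

The operator $Q$ sends the function $X^k$ to $\sqrt N\,q^{k^2}e_{-k}$. Using $u_0u_1u_2=-q$, we get
$$(Qf)_{-k}=\frac{\sqrt N\,h\,u_2^{-k}}{\prod_{j=1}^k(1-\zeta^{-j}u_1)}.$$
By (3.1), $Qf$ is proportional to $\psi_{(u_1,u_2,u_0)}$. Moreover,
$$P(Qf)=z_2^{-N'}N^{N/2}\prod_{j=1}^{N-1}(1-\zeta^j)^{-j}.$$
Pairing $j$ with $N-j$ gives
$$\prod_{j=1}^{N-1}(1-\zeta^j)^j=\pm\prod_{j=1}^{N'}\zeta^{j^2}(q^{-j}-q^j)^N\in\mathbb U_{12}\,N^{N/2}.$$
Here we used that the $q^{-j}-q^j$ are purely imaginary, that their product has modulus $\sqrt N$, and that $3\sum_{j\le N'}j^2\equiv0\pmod N$. Lemma 3.1 now gives $f\doteq\psi_u$.

Thus $\mathcal H_N^{red}\doteq\Phi(\Psi_u)$, with $\Phi$ as in Lemma 2.3 for the following data. The module is $V=\bigoplus_\Delta W^2$, and $v_\Delta$ is the copy of $v$ in the summand $\Delta$. The operator $U$ is $\bigotimes_\Delta\Upsilon$, followed by the gluing operators and the permutation of tensor factors given by the face pairings.

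### Step 2: closed paths

Let $g$ be an $R$-valued function on the six edges of a tetrahedron. Let $g_j$ be its sum over the two edges of type $j$, and put $\bar g=\sum_j g_ja_j\in W$. Restricting $g$ to the sides of the faces gives $\mathrm{in}(g),\mathrm{out}(g)\in W^2$, according to this table.

| edge | type | in | out |
|---|---|---|---|
| 02 | 0 | $(a_1,a_0)$ | $0$ |
| 13 | 0 | $0$ | $(a_2,a_1)$ |
| 01 | 1 | $(a_0,0)$ | $(a_0,0)$ |
| 23 | 1 | $(0,a_2)$ | $(0,a_2)$ |
| 03 | 2 | $(0,a_1)$ | $(a_1,0)$ |
| 12 | 2 | $(a_2,0)$ | $(0,a_0)$ |

Checking each row gives
$$\langle\mathrm{in}(g),v\rangle=g_1-g_2,\qquad\upsilon\big(\mathrm{in}(g)-(g_0-g_2)v\big)=\mathrm{out}(g).\tag{5.1}$$

Let $\mathcal G$ be the module of functions $g$ on all $6t$ edges of the unglued tetrahedra such that, at each face of $T$, the two restrictions of $g$ differ by a constant. Equivalently, the two restrictions agree in $W$.

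For $g\in\mathcal G$, consider the path starting at $x_0=(\mathrm{in}(g^\Delta))_\Delta$ with $\alpha_\Delta=g_0^\Delta-g_2^\Delta$. By (5.1), it satisfies $sx_t=x_0$ and has symbol $\bar g=(\bar g^\Delta)_\Delta\in J$.

### Step 3: the symbols form $\widetilde K$

The jumps of $g$ across the faces form a $1$-cochain $\sigma_g$ on the spine dual to $T$. Prescribed jumps can be realized exactly when they sum to zero around each edge. So $g\mapsto\sigma_g$ maps $\mathcal G$ onto the $1$-cocycles.

Its kernel consists of the functions on the $t$ edges of $T$, and their symbols form $E$. There are $N^{t-1}$ coboundaries, so
$$|\mathcal G|=N^{2t-1}|H^1(M;R)|.\tag{5.2}$$

We claim that, for every closed normal curve $\gamma$ in $\partial M$,
$$\langle C_\gamma,\bar g\rangle=\sigma_g(\gamma),\tag{5.3}$$
where $C_\gamma$ is computed by (H1). Consider the cusp triangle at a vertex $i$ of a tetrahedron, with corners $ij,ik,il$ in counterclockwise order. Put
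$$\eta(ijk)=g(ij)+g(ik)-g(jk).$$
An arc from the face $ijk$ to the face $ijl$ contributes to the left side of (5.3) the quantity
$$g(ik)+g(jl)-g(il)-g(jk)=\eta(ijk)-\eta(ijl).$$
Thus every arc contributes $\eta$ at its entry minus $\eta$ at its exit. Across a face, $\eta$ jumps by $\sigma_g$. Summing along $\gamma$ proves (5.3).

For a loop around a vertex, (5.3) shows that $\bar g\in E^\perp$. The restrictions of classes in $H^1(M;R)$ are exactly the linear forms on $H_1(\partial M;R)$ that vanish on $K$. By (5.3) and (N2), the image of $\mathcal G$ in $E^\perp/E$ is therefore $K^\perp$. Poincaré–Lefschetz duality gives $K^\perp=K$. Hence the symbols $\bar g$ form $\widetilde K$.

### Step 4: the norm

Let $\mathcal G_0=\{g\in\mathcal G:\bar g=0\}$. By Step 3, $|\mathcal G_0|=|\mathcal G|/N^t$.

In one tetrahedron, any $x\in W^2$ equals $\mathrm{in}(g)$ for some values of $g$ on the five edges other than $13$. These values are unique up to a common constant. By (5.1), $\langle x,v\rangle=0$ means $g_1=g_2$. In that case a unique value of $g(13)$ makes $\bar g=0$, and then $\mathrm{out}(g)=\upsilon x$.

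It follows that $\mathrm{in}:\mathcal G_0\to\mathrm{Fix}$ is onto. Its kernel consists of the $N^t$ functions that are constant on each tetrahedron. By (5.2),
$$|\mathrm{Fix}|=|H^1(M;R)|/N.$$
Lemma 2.3 proves Theorem 1. ∎

## 6. Proofs of Theorem 2 and Corollary 3

### Setting

For an ideal triangulation $\lambda$ of $S$, restriction to the sides of each triangle defines an alternating form on $\mathbb Z^\lambda$: the sum of the triangle forms used above. The Chekhov–Fock algebra has basis $X^x$, for $x\in\mathbb Z^\lambda$, with
$$X^xX^y=q^{\langle x,y\rangle}X^{x+y}.$$
Let $y_p\in\mathbb Z^\lambda$ count the ends of edges at the puncture $p$. We use two facts from [BL]:

- The $y_p$ span the radical of $R^\lambda$, and the quotient by the radical is isomorphic to $W^n$, where $n=3\,\mathrm{genus}(S)-3+\#\{\text{punctures}\}$.
- An irreducible representation is determined by the scalars $\rho(X_e^N)$ and the *puncture weights* $\rho(X^{y_p})$. These determine the remaining central element $X^{(1,\dots,1)}$, since $N$ is odd.

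Let $T$ be given by flips $\lambda_0\to\dots\to\lambda_t=\phi(\lambda_0)$. In the infinite cyclic cover the sequence continues periodically. Every edge is eventually flipped, because $\phi$ has no periodic arc.

The $i$-th flip replaces the edge $d_i=02$ of the $i$-th tetrahedron by $d_i'=13$. For a function $x$ on edges, let $g_1(x)$ and $g_2(x)$ be its sums over the sides of the square of types $1$ and $2$, counted with multiplicity. Define $\mu_i:\mathbb Z^{\lambda_i}\to\mathbb Z^{\lambda_{i-1}}$ by keeping the values on common edges and setting
$$(\mu_ix)(d_i)=g_2(x)-x(d_i').$$
By (5.1), which also holds over $\mathbb Z$, the map $\mu_i$ preserves the forms, and $b:=\langle\mu_ix,d_i\rangle=g_1(x)-g_2(x)$.

The coordinate change is
$$\Theta_i(X^x)=G_b(X_{d_i})\,X^{\mu_ix},\tag{6.1}$$
where $G_0=1$ and $G_{b+1}(X)=(1+q^{2b+1}X)G_b(X)$ for all $b\in\mathbb Z$. This is the factorization of [FG]. On generators it gives the square formulas of [BB18, §3.3], and their versions with identified sides [Li].

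We call an irreducible representation $\rho$ on $\lambda_0$ *$\phi$-invariant along the flips* if:

- its parameters $\rho(X_e^N)$ propagate through the classical flips, with no flipped edge having parameter $-1$;
- the resulting parameters on $\lambda_t$ agree with the initial ones under $\phi$;
- its puncture weights are $\phi$-invariant.

Let $z_0^i$ be minus the parameter of $d_i$. A classical flip divides the parameter of a side of type $j$ by $z_j$, and gives the new edge the parameter $-1/z_0$. Following an edge from its creation to its removal shows that $z$ solves the gluing equations. It also shows that the parameter of an edge in a layer is minus the product of its shapes above that layer.

Put $\Theta=\Theta_1\cdots\Theta_t\,\phi_*$. An *intertwiner* is an invertible $\Lambda$ with $\Lambda\rho(\Theta X)=\rho(X)\Lambda$ for all $X$. It is unique up to a scalar. All denominators in (6.1) act invertibly, since no flipped parameter is $-1$.

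### Step 1: the representations

Let $u$ be quantum shapes over $z$. For $e\in\lambda_i$, let $\xi_i(e)$ be $-q^{-1}$ times the product of the quantum shapes at $e$ above the $i$-th layer, as in [BB18, §4]. The quantum shape relations give
$$\xi_{i-1}(d_i)=-q^{-1}u_0^i,\qquad\xi_{i-1}^{\,\mu_ix}=(u_1^i)^b\,\xi_i^{\,x}.\tag{6.2}$$
For $x=d_i'$, the second identity is the edge relation at $d_i'$. For a common edge, it follows from $u_1u_2=-q/u_0$.

Orient $\gamma_p$ so that the upper side of the layer is on its right. The link of $p$ in $\lambda_0$ is an edge path of the cusp triangulation, and (H2) gives
$$\kappa_u(\gamma_p)=\xi_0^{\,y_p}.$$
Two punctures lie on the same boundary torus exactly when they lie in the same $\phi$-orbit, and their curves are then homologous. By Lemma 4.1(a), we can therefore choose $u$ so that the $\kappa_u(\gamma_p)$ are the puncture weights of $\rho$. Fix any such $u$.

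Let $V\cong W^n$ be $R^{\lambda_0}$ modulo its radical. Let $\pi_i:R^{\lambda_i}\to V$ be induced by $\mu_1\cdots\mu_i$, and put $v_i=\pi_{i-1}d_i$. Define representations
$$\rho_i(X^x)=\xi_i^{\,x}\,[\pi_ix].$$
By the classification, $\rho_0\cong\rho$.

### Step 2: the intertwiner

The recursion for $\psi_u$ says that
$$\psi_u(\zeta^bX)=u_1^b\,G_b(-q^{-1}u_0X)\,\psi_u(X).$$
Put $F_i=\psi_{u^i}([v_i])$. Together with (6.1) and (6.2), this gives
$$F_i^{-1}\rho_i(X^x)F_i=\xi_i^{\,x}\,\frac{\psi_{u^i}(\zeta^b[v_i])}{\psi_{u^i}([v_i])}\,[\pi_ix]=\rho_{i-1}(\Theta_iX^x).$$

Let $s^{-1}\in\mathrm{Sp}(V)$ be induced by $\pi_t\phi_*$, and let $U$ implement $s$ as in Lemma 2.2. Since $\xi_t(\phi e)=\xi_0(e)$, we have $\rho_t(\phi_*X)=U^{-1}\rho_0(X)U$. Hence
$$\Lambda=UF_t\cdots F_1=U\theta(\Psi_u)\tag{6.3}$$
is an intertwiner.

Each $v_i$ is unimodular. Indeed, the pairings of $d_i$ with edges lie in $\{0,\pm1,\pm2\}$. They all vanish only if both sides of type $1$ are glued to sides of type $2$. Then $S$ would be a thrice-punctured sphere, which has no pseudo-Anosov map.

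By (2.1), $\det\Lambda=\det U$. This equals $1$ if $n\geq2$. If $n=1$, a scalar in $\mathbb U_{3N}$ makes it $1$.

### Step 3: the symbols include $\widetilde L_\phi$

Let $x_i\in R^{\lambda_i}$, for $0\le i\le t$, be functions such that consecutive ones agree on common edges. They define a function $g$ on the six edges of each tetrahedron. In the $i$-th tetrahedron,
$$\mu_ix_i=x_{i-1}-(g_0-g_2)d_i,\qquad\langle x_{i-1},d_i\rangle=g_1-g_2.$$
So $(\pi_ix_i)$ is a path with symbol $\bar g$. It satisfies the closing condition of Lemma 2.3 whenever $x_0-\phi_*^{-1}x_t$ lies in the radical.

Restricting functions on the edges of $T$ to the layers gives every symbol in $E$.

Next work in the cyclic cover. For $i\ge0$, let $y^{(i)}$ equal $y_p$ on the edges of $\lambda_0$ that have survived to $\lambda_i$, and zero on the others. It vanishes for large $i$. Put
$$x_i=\sum_{k\ge0}\phi_*^{-k}y^{(i+kt)}.$$
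Then $x_0-\phi_*^{-1}x_t=y_p$, which lies in the radical. The symbol is the sum of the corners above the link of $p$ in $\lambda_0$. By (H2), it represents $C_{\gamma_p}$.

The symbols of closed paths form a submodule, so they include $\widetilde L_\phi$.

### Step 4: the norm

Let $x\in\mathrm{Fix}$ and $e\in\lambda_0$. As long as $e$ survives, $\pi_ie-\pi_{i-1}e\in Rv_i$. Hence $\langle x,\pi_ie\rangle$ stays constant.

If $e$ is flipped by time $t$, this constant is $\langle x,v_i\rangle=0$ for some $i$. Otherwise $\phi^{-1}e\in\lambda_0$, and $sx=x$ gives
$$\langle x,\pi_0e\rangle=\langle x,\pi_te\rangle=\langle x,\pi_0\phi^{-1}e\rangle.$$
Repeat the argument with $\phi^{-1}e$. The process ends, because no arc is periodic. So $x$ is orthogonal to every edge, and $\mathrm{Fix}=0$.

Lemma 2.3 and (6.3) prove Theorem 2. ∎

### Proof of Corollary 3

Rescale $U$ once so that $\det U=1$. For $x\in K$, choose a lift $\tilde x\in\widetilde K$ and put
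$$\Lambda_x=U\theta([\tilde x]\Psi_u).\tag{6.4}$$
By Lemma 4.1(b) and (6.3), this is a determinant-one intertwiner for the puncture weights $\kappa_u(\gamma_p)\zeta^{\langle\tilde x,C_{\gamma_p}\rangle}$. Its trace is $\varepsilon\,(\delta_{\widetilde L_\phi}|[\tilde x]\Psi_u)$, where $\varepsilon\in\mathbb U_{12N}$ does not depend on $x$.

Apply Theorem 1 and then Lemma 2.1. The constant is as stated, because $H_1(\widehat M;R)$ is the quotient of $H_1(M;R)$ by $L_\phi/(K\cap L_\phi)$, and $|L_\phi|=|K|$. ∎

Exchanging $K$ and $L_\phi$ in Lemma 2.1 gives a converse: each irreducible trace is a linear combination of reduced quantum hyperbolic invariants with different weights.

## 7. Topological invariance and proof of Theorem 4

Let $M$ be hyperbolic. A triangulation is *essential* if no edge is homotopic into $\partial M$. The complete structure gives shapes on every essential triangulation, with trivial holonomy on $\partial M$.

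An essential triangulation is *non-isolated* if some 2–3 or 3–2 move keeps it essential. Kalelkar, Schleimer and Segerman [KSS, §3] prove:

- any two non-isolated essential triangulations are connected by 2–3 and 3–2 moves through essential triangulations;
- an essential triangulation in which no tetrahedron is glued to itself is non-isolated.

For the one-cusp 1-loop invariants, topological invariance is discussed in [GY1, §2.1] and the references there. We need all Lagrangians and several cusps, so we give a proof. It adapts the pentagon identity of [FK] and an argument of [Di].

**Proposition 7.1.** *Let $T$ be non-isolated and essential, and let $u$ lie over the complete structure, with $\kappa_u=\kappa$. Up to $\mathbb U_{12N}$, the number*
$$\tau_M(\kappa;L):=\tau(T,u,c;L)$$
*depends only on $M$, $L$ and $\kappa|_L$.*

*Proof.* Lemmas 4.1 and 4.2 handle $u$ and the labelling. It remains to treat the flattening and the 2–3 move.

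**The flattening.** Let $J_{\mathbb Z}$ be the integral version of $J$. The quantum shapes define a homomorphism $u:J_{\mathbb Z}\to\mathbb C^*/\mathbb U_{2N}$. The flattening monomial is $u(c^\sharp)^{N'}$, where
$$c^\sharp=\sum_\Delta(c_1a_2-c_2a_1),\qquad\langle\,\cdot\,,c^\sharp\rangle=c-c^\circ.$$
Here $c^\circ$ is $1$ on type $0$ and $0$ on the other types. For two flattenings, the difference $x$ of the vectors $c^\sharp$ is thus orthogonal to every $C_e$.

Choose, equivariantly, a nonzero vector of $\mathbb C^2$ up to sign over each parabolic fixed point. Give each edge the square $\ell_e\neq0$ of the determinant of the vectors at its ends. The cross-ratio formula says that
$$z(a)^2=\prod_e\ell_e^{\pm\langle a,C_e\rangle}$$
for every type $a$, with a universal sign. Hence $z(x)^2=1$, and $u(x)\in\mathbb U_{2N}$.

**The 2–3 move: combinatorics.** Consider a bipyramid with apexes $+,-$ and equatorial vertices $i\in\mathbb Z/3$. In $T$ it consists of two tetrahedra. Let $b_i^\pm$ be the type of the edge joining the apex $\pm$ to $i$.

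In $T'$ it consists of three tetrahedra, the $i$-th omitting the vertex $i$. Call their types $a^i_0,a^i_1,a^i_2$, with $a_0^i$ at the central edge, and put $C=\sum_ia_0^i$. With a suitable cyclic numbering of the equator, the sum of the types of $T'$ at the edge $b_i^\pm$ is
$$\iota(b_i^\pm)=a_1^{i\mp1}+a_2^{i\pm1}.\tag{7.1}$$
Extended by the identity on the other tetrahedra, this defines an isometry $\iota:J\to C^\perp/\langle C\rangle$, also over $\mathbb Z$.

Formula (7.1) turns any angle assignment on $T'$ into one on $T$, with the same total angle at each of the nine edges of the bipyramid. The holonomy is unchanged. This is clear for arcs turning around one edge. An arc joining opposite sides of the link of $i$ contributes, up to symmetry, $b_{i-1}^+-b_{i+1}^-$ in $T$ and $a_1^{i+1}-a_1^{i-1}$ in $T'$. These agree by (7.1).

So data $u',c'$ on $T'$ induce data $u,c$ on $T$ with the same weight, and $\widetilde L'=\iota\widetilde L+RC$.

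Take $a_0^0,a_1^1,a_0^2$ as the types labelled $0$ in $T'$, and $b_2^+,b_0^-$ in $T$. Then $c'^\circ$ has sum $2$ around the central edge and induces $c^\circ$. Hence $c'^\sharp-\iota c^\sharp$ is orthogonal to $C$ and to $\iota J_{\mathbb Z}$, so it is a multiple of $C$. The two flattening monomials therefore agree up to $\mathbb U_{2N}$.

**The 2–3 move: the vectors $\delta$.** Choose $v,w\in W$ with $\langle v,w\rangle=1$. Let $\theta:H^{\otimes2}\to\operatorname{End}H$ be the map of §2 for the vectors $(w,v)$, with the tetrahedra in the order $+,-$. Let $\theta'$ be the map for $(v,v+w,w)$, with the tetrahedra in the order $0,1,2$. The following paths have matching endpoints.

| start → end | $\alpha$ for $\theta$ | symbol | $\alpha$ for $\theta'$ | symbol |
|---|---|---|---|---|
| $0\to0$ | $(0,0)$ | $0$ | $(1,-1,1)$ | $C$ |
| $w\to0$ | $(1,0)$ | $b_2^+$ | $(-1,1,0)$ | $a_1^1+a_2^0$ |
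| $v\to v$ | $(0,0)$ | $b_0^+$ | $(0,0,0)$ | $a_1^2+a_2^1$ |
| $0\to-v$ | $(0,1)$ | $b_0^-$ | $(0,1,-1)$ | $a_1^1+a_2^2$ |
| $-w\to-w$ | $(0,0)$ | $b_2^-$ | $(0,0,0)$ | $a_1^0+a_2^1$ |

The map $\theta$ is a positive multiple of a unitary map, so $I=\theta^{-1}\theta'$ is defined and Gaussian. By (2.3) and the table,
$$I[C]=I,\qquad I[\iota x]=[x]I.$$
In the orthonormal monomial bases, $I$ sends each basis vector to $N^{-1/2}$ times a root of unity times a basis vector. Each basis vector is hit $N$ times. So $II^*=1$.

Extend $I$ by the identity on the other tetrahedra. Then $I^*\delta_{\widetilde L}$ is a Gaussian unit vector fixed by $\widetilde L'$. It lies in $\mathbb U_4\delta_{\widetilde L'}$, and so
$$\tau(T',u';L)\doteq(\delta_{\widetilde L}\,|\,I\Psi_{u'}).$$

**The 2–3 move: the vectors $\Psi$.** Let $\Psi$ and $\Psi'$ be the products of the two, respectively three, tetrahedron vectors. It remains to show that $I\Psi'\doteq\Psi$.

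Write $Z_j^i=u'(a_j^i)[a_j^i]$ and $X_i=Z_0^i$. By §3, each tetrahedron vector satisfies
$$Z_1^{-1}\psi=(1-X)\psi,\qquad Z_1\psi=(1-X/\zeta)^{-1}\psi,$$
$$Z_2\psi=(1-X^{-1})\psi,\qquad Z_2^{-1}\psi=(1-\zeta/X)^{-1}\psi.$$
The central edge relation gives $X_0X_1X_2=\zeta[C]$. Therefore
$$\big(Z_1^2Z_2^1+(Z_1^0Z_2^2)^{-1}-1\big)\Psi'=\Big(\frac{1-X_1^{-1}}{1-X_2/\zeta}+\frac{1-X_0}{1-\zeta/X_2}-1\Big)\Psi'=\frac{[C]-1}{X_1(1-X_2/\zeta)}\Psi',$$
where the superscripts on $Z$ name tetrahedra.

The map $I$ kills the right side. By (7.1), $I\Psi'$ thus satisfies the equation defining the vector of the tetrahedron $+$. Exchanging the tetrahedra $1$ and $2$ in this computation gives the equation for the tetrahedron $-$.

Hence $I\Psi'=\eta\Psi$ for a scalar $\eta$, that is, $\theta'(\Psi')=\eta\,\theta(\Psi)$. Both $\theta'(\Psi')$ and $\theta(\Psi)$ have determinant one by (2.1), so $\eta^N=1$. The connectivity theorem of [KSS] finishes the proof. ∎

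### Proof of Theorem 4

**(a)** A layered triangulation is essential, because its edges are essential arcs of the fibre.

The coordinate change $\Theta$ does not depend on the flip sequence [Li]. So we may append two copies of a block that flips each flippable edge of $\lambda_t$ and at once flips it back. Such a block covers every triangle. Any $t-1$ cyclically consecutive flips of the new sequence, of length $t$, contain a whole block. Hence no tetrahedron is glued to itself, and the triangulation is non-isolated.

Each edge is created once and flipped once. So $c^\circ$ is a flattening, and its monomial is $1$. Theorem 2 gives the stated identity. By (4.2), this is the identity conjectured in [GY1], with the descendant index recording the puncture weight.

**(b)** The first assertion follows from (a). If $M$ has one cusp, the boundary slope of every fibre spans the one-dimensional kernel of $H_1(\partial M;\mathbb Q)\to H_1(M;\mathbb Q)$. So all fibrations have the same $L_\phi$.

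**(c)** Fix one non-isolated essential triangulation, a flattening, and $u$ with $\kappa_u=1$. Let $\Omega$ be the flattening monomial times the orthogonal projection of $\Psi_u$ to the $E$-invariant subspace. This subspace has dimension $N^t/|E|=N^r$.

For each Lagrangian $L$, let $x$ run over representatives of $E^\perp/\widetilde L$. The vectors $[-x]\delta_{\widetilde L}$ form an orthonormal basis of this subspace. By Lemma 4.1(b), the coordinates of $\Omega$ are the numbers $\tau_M(\kappa;L)$, one for each character $\kappa|_L$. Take $L=L_\phi$ and use (a). The change of basis between two fibrations is given by Lemma 2.1.

**(d)** Orient $\mathsf m$ so that $\langle C_{\mathsf l},C_{\mathsf m}\rangle=2$. By Lemma 4.1(b), we may take as representatives
$$\tau_j^{\mathsf l}=\big(\delta_{\widetilde{R\mathsf l}}\,\big|\,[jC_{\mathsf m}]\Omega\big),\qquad\tau_k^{\mathsf m}=\big(\delta_{\widetilde{R\mathsf m}}\,\big|\,[-\tfrac k2C_{\mathsf l}]\Omega\big).\tag{7.2}$$
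Lemma 2.1 gives
$$\tau_k^{\mathsf m}=\varepsilon N^{-1/2}\sum_j\big(\delta_{\widetilde{R\mathsf l}}\,\big|\,[jC_{\mathsf m}][-\tfrac k2C_{\mathsf l}]\Omega\big).$$
Commuting the two Weyl operators produces $\zeta^{jk}$, and $[C_{\mathsf l}]$ fixes $\delta_{\widetilde{R\mathsf l}}$. This proves (d). ∎
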